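\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\Tm}{\mathbb{T}_{\rm m}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fT}{\mathbf{T}}
\newcommand{\dGH}{d_{\rm GH}^{\rm m}}
\newcommand{\dw}{d_{\wedge}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\conc}{conc}

\begin{document}

\title{A contraction proof of the recursive characterisation\\ of the stable tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Chee, Rembart and Winkel characterised the $\alpha$-stable tree, $\alpha\in(1,2]$, by a recursive distribution equation (RDE) that joins countably many rescaled trees at one point. They showed that a large class of such RDEs have an attractive fixpoint, unique up to scale. We give short proofs of these results. When trees are compared through the heights of common ancestors, uniqueness and attraction reduce to three elementary moment estimates and Banach's fixpoint theorem. The argument yields a geometric rate of convergence, and it needs only one finite height moment.
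\end{abstract}

\section{Introduction}

Random $\mathbb{R}$-trees describe the large-scale shape of many discrete trees. The principal examples are Aldous's Brownian Continuum Random Tree (BCRT) \cite{a91} and the $\alpha$-stable trees of Duquesne and Le Gall \cite{dlg}, $\alpha\in(1,2]$, which include the BCRT at $\alpha=2$. These trees are self-similar: cutting one at a suitable branch point leaves independent rescaled copies of the whole. In the language of Aldous and Bandyopadhyay \cite{ab}, they solve a \textit{recursive distribution equation} (RDE)
\[
\cT\overset{d}{=}g(\xi,\cT_i,i\ge0).
\]
Here the $\cT_i$ are independent copies of $\cT$, the independent sequence $\xi$ determines their scales, and $g$ joins them together. One then asks whether the RDE determines the law of $\cT$, and whether iterating it converges to that law.

For the three-piece decomposition of the BCRT found by Aldous \cite{a94}, these questions were answered by Albenque and Goldschmidt \cite{ag}. Broutin and Sulzbach \cite{bs16} treated general decompositions into finitely many pieces. Rembart and Winkel \cite{rw} allowed infinitely many pieces, grafted onto an additional random interval called a string, and obtained a Wasserstein contraction. Related equations, in which each step also adds new length, were studied by S\'enizergues \cite{sen} and, in the Gromov--Prokhorov topology, by Iziquel \cite{izi}.

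This paper concerns the RDE of Chee, Rembart and Winkel \cite{crw}, in which countably many marked trees meet at a single point and no length is added. They proved that the stable tree is a fixpoint \cite[Theorem~3.8]{crw}. For general $\xi$, they proved that the fixpoint is attractive and unique up to scale among laws with finite height moments \cite[Theorem~4.2]{crw}. Their proof of the latter theorem builds a string from a martingale limit and applies \cite{rw} to construct a candidate tree. It then proves convergence of the subtrees of each finite recursion depth, and exchanges limits with the help of a second, dominating tree. We reprove the two results as Theorems \ref{thm:rde} and \ref{thm:main}.

Our proof of uniqueness and attraction uses none of these constructions. The obstacle to a direct contraction argument is that a path between two pieces collects Gromov--Hausdorff errors from both. We therefore compare heights of most recent common ancestors in place of distances. This gives an equivalent metric, in which the error of a concatenation is at most the \emph{largest} error of a piece, plus the error in \emph{one} root-to-mark distance (Lemma \ref{lem:key}). The first term contracts in $L^p$ for large $p$. The second follows a linear recursion on the real line, which contracts once the mean is fixed.

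Several ingredients have precedents. The metric is a version, for correspondences, of the $\ell^\infty$-cophenetic metric of Cardona et al.\ \cite{car}. That metric is an interleaving distance \cite{ms}, and interleaving and Gromov--Hausdorff distances between trees are compared in \cite{afnsw}. Bounding a supremum over pieces by a sum of $p$-th powers is the mechanism of \cite[Lemma~3.4]{rw}. The $L^2$-contraction on the real line at fixed mean is the classical contraction method, see R\"osler \cite{ros}. Broutin and Sulzbach \cite{bs15} control coding functions first at one point and then uniformly, and we proceed in the same order. Our contribution is Lemma \ref{lem:key} and its use to run this scheme directly on the space of marked trees.

For the stable tree we use Marchal's algorithm \cite{mar}, with the same urn and Chinese restaurant process as \cite{crw}. The idea of finding copies of the algorithm inside itself goes back at least to Curien and Haas \cite{ch}. We assemble the algorithm from independent parts, so that the independence statements proved in \cite{crw} hold by construction.

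Section \ref{sec:prelim} lists the standard results that we use. Section \ref{sec:rde} introduces the metric and the concatenation operation, and derives the RDE for the stable tree. Section \ref{sec:uniq} proves uniqueness and attraction. The proof of Theorem \ref{thm:main} draws only on Sections \ref{sec:trees}, \ref{sec:wass} and \ref{sec:conc}.

\section{Preliminaries}\label{sec:prelim}

We recall background on $\mathbb{R}$-trees, Marchal's algorithm, urns and Wasserstein distances. Throughout, $\|Y\|_p=(\bE|Y|^p)^{1/p}$.

\subsection{Marked $\mathbb{R}$-trees and the Gromov--Hausdorff topology}\label{sec:trees}

An \textit{$\mathbb{R}$-tree} is a metric space in which any two points are joined by a unique arc, and this arc is isometric to an interval. A \textit{marked tree} $\tau=(\tau,d,\rho,x)$ is a compact $\mathbb{R}$-tree with a root $\rho$ and a marked point $x$. We write $\Tm$ for the set of marked trees, up to isometries preserving root and mark. The \textit{height} and the \textit{spine length} of $\tau$ are
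\[
\hgt(\tau)=\sup_{u\in\tau}d(\rho,u),\qquad \ell(\tau)=d(\rho,x).
\]
For $a>0$, the tree $a\tau$ has all distances multiplied by $a$. We let $0\tau=\bullet$, the one-point tree.

A \textit{correspondence} between marked trees $\tau$ and $\tau'$ is a set $\cR\subseteq\tau\times\tau'$ that projects onto both factors and contains $(\rho,\rho')$ and $(x,x')$. The \textit{marked Gromov--Hausdorff distance} is
\[
\dGH(\tau,\tau')=\frac12\inf_{\cR}\ \sup_{(u,u'),(v,v')\in\cR}|d(u,v)-d'(u',v')|.
\]
The metric space $(\Tm,\dGH)$ is complete and separable; see \cite[Proposition~9]{mie} and \cite[Chapter~4]{eva}.

\subsection{Stable trees as limits of Marchal's algorithm}

Let $\alpha\in(1,2]$ and $\beta=1-1/\alpha$. We divide Marchal's usual weights, $\alpha-1$ and $k-1-\alpha$, by $\alpha$.

\begin{definition}[Marchal chain]
The tree $\fT(1)$ is a single edge from a root $A_0$ to a leaf $A_1$. In $\fT(n)$, each edge has weight $\beta$, and each vertex of degree $k\ge3$ has weight $1-2\beta+(k-3)(1-\beta)$. Select an edge or such a vertex in proportion to these weights. To form $\fT(n+1)$, join a new leaf $A_{n+1}$ to the selected vertex, or to a new vertex subdividing the selected edge.
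\end{definition}

Either move adds weight $1$, so $\fT(n)$ has total weight $n-1+\beta$. Let $d_n$ be its graph distance, and let $\fT(\infty)$ be the increasing union of the vertex sets.

\begin{proposition}[{\cite[Theorem~2]{mar}, \cite[Theorem~5(i),(ii)]{ch}}]\label{prop:marchal}
Almost surely,
\[
d(u,v)=\lim_{n\to\infty}\frac{d_n(u,v)}{\alpha n^\beta}
\]
exists for all $u,v\in\fT(\infty)$. The completion of $(\fT(\infty),d)$, rooted at $A_0$ and marked at $A_1$, is a compact $\mathbb{R}$-tree. It is distributed as the $\alpha$-stable tree marked at a point sampled from its mass measure.
\end{proposition}

We call this completion the \textit{limit tree} of the chain, and write $\cT_\alpha$ for a marked tree with its law. In \cite{ch}, the convergence is stated for the vertices $A_0,A_1,\ldots$, which become a dense i.i.d.\ sample from the mass measure. It extends to $\fT(\infty)$ because every distance between vertices is a fixed linear combination of distances between the $A_i$.

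\subsection{Limits of urns and restaurants}\label{sec:urns}

A \textit{P\'olya urn} has finitely many colours with initial weights $\gamma_0,\ldots,\gamma_k$. Each draw selects a colour in proportion to its weight and adds $1$ to that weight. The frequencies of the colours converge a.s.\ to a Dirichlet vector with law ${\rm Dir}(\gamma_0,\ldots,\gamma_k)$ \cite{bm}. We allow a zero weight, which gives a zero coordinate.

In the \textit{Chinese restaurant process} ${\rm CRP}(a,\theta)$, where $0<a<1$ and $\theta>-a$, the first customer opens a table. When $m$ customers occupy $K_m$ tables, the next joins a given table of size $s$ with probability $(s-a)/(m+\theta)$, and opens a new table with probability $(\theta+aK_m)/(m+\theta)$. We use two facts from \cite[Theorems~3.2 and~3.8]{pit}. First, the proportions of customers at the tables converge a.s.\ to positive limits with sum $1$, whose decreasing rearrangement has the Poisson--Dirichlet law ${\rm PD}(a,\theta)$. Second, $K_m/m^a$ converges a.s.\ to a random variable $L$ with
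\begin{equation}\label{eq:ML}
\bE[L^p]=\frac{\Gamma(\theta+1)\,\Gamma(\theta/a+1+p)}{\Gamma(\theta/a+1)\,\Gamma(\theta+ap+1)},\qquad p\ge1.
\end{equation}

\subsection{Wasserstein distances}\label{sec:wass}

Let $(E,\delta)$ be a complete separable metric space, $o\in E$ and $p\ge1$. On the set of laws under which $\delta(o,\cdot)$ has a finite $p$-th moment, put
\[
W_p(\eta,\eta')=\inf\big\{\|\delta(Y,Y')\|_p\colon Y\sim\eta,\ Y'\sim\eta'\big\}.
\]
This is a complete metric, and convergence in $W_p$ implies weak convergence \cite[Theorems~6.9 and~6.18]{vil}.

\section{Concatenation and the RDE for the stable tree}\label{sec:rde}

\subsection{The concatenation operation and a metric adapted to it}\label{sec:conc}

In a marked tree, the most recent common ancestor of $u$ and $v$ has height
\[
\kappa(u,v)=\tfrac12\big(d(\rho,u)+d(\rho,v)-d(u,v)\big).
\]
Taking the infimum over correspondences as before, define
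\[
\dw(\tau,\tau')=\inf_{\cR}\ \sup_{(u,u'),(v,v')\in\cR}|\kappa(u,v)-\kappa'(u',v')|.
\]
Composing correspondences gives the triangle inequality. The definition of $\kappa$ and the identity $d(u,v)=\kappa(u,u)+\kappa(v,v)-2\kappa(u,v)$ give
\[
\tfrac12\dGH\le\dw\le3\dGH.
\]
Hence $\dw$ is a complete separable metric on $\Tm$ inducing the marked Gromov--Hausdorff topology. Since $\kappa(u,u)=d(\rho,u)$ and $0\le\kappa\le\hgt(\tau)$, we have, for $a,a'\ge0$,
\begin{align}
|\ell(\tau)-\ell(\tau')|&\le\dw(\tau,\tau'), & \dw(\tau,\bullet)&=\hgt(\tau),\label{eq:lip}\\
\dw(a\tau,a\tau')&=a\,\dw(\tau,\tau'), & \dw(a\tau,a'\tau)&\le|a-a'|\hgt(\tau).\label{eq:scale}
\end{align}

Given marked trees $(\tau_i,d_i,\rho_i,x_i)$, $i\ge0$, form $\conc(\tau_i,i\ge0)$ from their disjoint union by identifying $x_0,\rho_1,\rho_2,\ldots$ to one point, the \textit{junction}. Distances within a piece are unchanged, and paths between different pieces pass through the junction. The root is $\rho_0$ and the mark is $x_1$.

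This $\mathbb{R}$-tree is complete, since a Cauchy sequence either has a subsequence in one piece or tends to the junction. It is totally bounded, and hence compact, precisely when $\hgt(\tau_i)\to0$. The next lemma is the geometric step of the proof.

\begin{lemma}\label{lem:key}
If $\tau=\conc(\tau_i,i\ge0)$ and $\tau'=\conc(\tau'_i,i\ge0)$ are compact, then
\[
\dw(\tau,\tau')\le\sup_{i\ge0}\dw(\tau_i,\tau'_i)+|\ell(\tau_0)-\ell(\tau'_0)|.
\]
\end{lemma}

\begin{proof}
For $u\in\tau_i$ and $v\in\tau_j$ with $i\le j$,
\[
\kappa(u,v)=
\begin{cases}
\kappa_0(u,v)&\text{if }0=i=j,\\
\kappa_0(u,x_0)&\text{if }0=i<j,\\
\ell(\tau_0)&\text{if }0<i<j,\\
\ell(\tau_0)+\kappa_i(u,v)&\text{if }0<i=j,
\end{cases}
\]
and the same formulas hold in $\tau'$. Let $s>\sup_i\dw(\tau_i,\tau_i')$. For each $i$, choose a correspondence $\cR_i$ on which $\kappa_i$ and $\kappa_i'$ differ by at most $s$. Their union is a correspondence between $\tau$ and $\tau'$. Take $(u,u')\in\cR_i$ and $(v,v')\in\cR_j$. In each of the four cases,
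\[
|\kappa(u,v)-\kappa'(u',v')|\le s+|\ell(\tau_0)-\ell(\tau_0')|,
\]
where the second case uses $(x_0,x_0')\in\cR_0$.
\end{proof}

Let $\Xi$ be the set of non-negative sequences $\xi=(\xi_i,i\ge0)$ with sum $1$. (In \cite{crw} the terms from $\xi_3$ onwards are ranked, which we do not require.) For $\beta\in(0,1)$, the \textit{concatenation operator} $g_\beta\colon\Xi\times\Tm^\infty\to\Tm$ is
\[
g_\beta(\xi,\tau_i,i\ge0)=
\begin{cases}
\conc(\xi_i^\beta\tau_i,i\ge0)&\text{if }\xi_i^\beta\hgt(\tau_i)\to0,\\
\bullet&\text{otherwise.}
\end{cases}
\]
It is measurable. Indeed, replacing all pieces of index $i>m$ by $\bullet$ gives a map that is continuous in the product topology, by Lemma \ref{lem:key} and \eqref{eq:scale}. By the same lemma and \eqref{eq:lip}, these maps converge to $g_\beta$ on the Borel set where $\xi_i^\beta\hgt(\tau_i)\to0$.

Now let $\xi$ be random. For a law $\eta$ on $\Tm$, let $\Phi_\beta(\eta)$ be the law of $g_\beta(\xi,\cT_i,i\ge0)$, where the $\cT_i$ are i.i.d.\ with law $\eta$ and independent of $\xi$. For $p\ge1$, put
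\[
b_p=\Big(\bE\big[\xi_0^{p\beta}+\xi_1^{p\beta}\big]\Big)^{1/p},\qquad
c_p=\Big(\bE\sum_{i\ge0}\xi_i^{p\beta}\Big)^{1/p}.
\]
If $Y_0,Y_1,\ldots$ are non-negative, identically distributed and independent of $\xi$, then bounding a supremum of $p$-th powers by their sum gives
\begin{equation}\label{eq:sup}
\Big\|\max_{i=0,1}\xi_i^\beta Y_i\Big\|_p\le b_p\|Y_0\|_p,\qquad
\Big\|\sup_{i\ge0}\xi_i^\beta Y_i\Big\|_p\le c_p\|Y_0\|_p.
\end{equation}
If $\xi_0,\xi_1>0$ a.s., then every $\xi_i$ is less than $1$, and so $c_p<1$ for all $p>1/\beta$.

\subsection{Assembling Marchal's algorithm from independent copies}\label{sec:assemble}

For the rest of this section, $\alpha\in(1,2]$ and $\beta=1-1/\alpha$. Take the following objects, all independent:
\begin{itemize}
\item Marchal chains $\fT_i$, $i\ge0$, with limit trees $\cT_i$;
\item a P\'olya urn with colours $0,1,2,3$ and initial weights $(\beta,\beta,\beta,1-2\beta)$;
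\item a ${\rm CRP}(1-\beta,1-2\beta)$, whose tables are numbered $3,4,\ldots$ as they open.
\end{itemize}
Admit one customer to the restaurant whenever colour $3$ is drawn. For $n\ge2$, consider the state after $n-2$ draws. For $i\le2$, let $N_i(n)$ be one plus the number of draws of colour $i$. For $i\ge3$, let $N_i(n)$ be the size of table $i$. Thus $\sum_iN_i(n)=n+1$. Let $K(n)$ be the number of occupied tables.

Build $\fT(n)$ from the pieces $\fT_i(N_i(n))$, $0\le i\le K(n)+2$, by identifying the first leaf of piece $0$ with the roots of all other pieces. The resulting vertex $V$ has degree $K(n)+3$. Call the root of piece $0$ $A_0$, call the first leaves of pieces $1$ and $2$ $A_1$ and $A_2$, and label later leaves in order of appearance. Let $\fT(1)$ be the edge from $A_0$ to $A_1$.

\begin{lemma}\label{lem:assemble}
The process $(\fT(n),n\ge1)$ is a Marchal chain.
\end{lemma}

\begin{proof}
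The tree $\fT(2)$ is a star with three edges, as required. Condition on all choices used up to time $n\ge2$. The next step enlarges a given existing piece $i$, or starts a new piece, with respective probabilities
\[
\frac{N_i(n)-1+\beta}{n-1+\beta}\qquad\text{and}\qquad\frac{1-2\beta+K(n)(1-\beta)}{n-1+\beta}.
\]
For $i\le2$ this is the urn rule. In the other cases, the weight of colour $3$ cancels the denominator in the seating rule.

Starting a new piece attaches a leaf to $V$, and the second numerator is the weight of $V$. The first numerator is the total weight of piece $i$, and the next step of $\fT_i$ selects within that piece in proportion to weight. Hence every edge or vertex of $\fT(n)$ of weight $w$ is selected with probability $w/(n-1+\beta)$.
\end{proof}

\subsection{First main result: the stable tree is a fixpoint}

\begin{theorem}\label{thm:rde}
Let $\xi=(X_0,X_1,X_2,X_3P_j,j\ge1)$, where
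\[
(X_0,X_1,X_2,X_3)\sim{\rm Dir}(\beta,\beta,\beta,1-2\beta)\quad\text{and}\quad(P_j,j\ge1)\sim{\rm PD}(1-\beta,1-2\beta)
\]
are independent; in particular, $X_3=0$ if $\alpha=2$. Then
\[
\cT_\alpha\overset{d}{=}g_\beta(\xi,\cT_i,i\ge0),
\]
where the $\cT_i$ are independent copies of $\cT_\alpha$, independent of $\xi$. Moreover, $\hgt(\cT_\alpha)$ has finite moments of all orders, and
\[
h_\alpha:=\bE[\ell(\cT_\alpha)]=\frac{\Gamma(\beta)}{\alpha\,\Gamma(2\beta)}.
\]
\end{theorem}

\begin{proof}
Let $\cT$ be the limit tree of the chain in Lemma \ref{lem:assemble}. By Section \ref{sec:urns}, the limits $\xi_i=\lim_nN_i(n)/n$ exist a.s., and have the stated law once the terms of index $i\ge3$ are ranked. They are functions of the urn and the restaurant, so they are independent of $(\cT_i,i\ge0)$. Almost surely, piece $i$ appears if and only if $\xi_i>0$.

If $u,v$ lie in piece $i$, then $d_n(u,v)$ is their graph distance in $\fT_i(N_i(n))$. Therefore
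\[
\frac{d_n(u,v)}{\alpha n^\beta}=\Big(\frac{N_i(n)}{n}\Big)^{\beta}\,\frac{d_n(u,v)}{\alpha N_i(n)^\beta}
\]
tends to their distance in $\xi_i^\beta\cT_i$. Paths between different pieces pass through $V$. So $(\fT(\infty),d)$ is isometric to a dense subset of the complete space $\conc(\xi_i^\beta\cT_i,i\ge0)$, with matching root and mark. This space is thus $\cT$. In particular it is compact, and $\cT=g_\beta(\xi,\cT_i,i\ge0)$ a.s.

Ranking permutes the pieces of index $i\ge3$ by a permutation that depends only on $\xi$. This leaves the concatenation unchanged, and the permuted trees are still i.i.d.\ and independent of $\xi$. The RDE follows.

Next, given the past, $d_n(A_0,A_1)$ increases by one with probability $\beta\,d_n(A_0,A_1)/(n-1+\beta)$, and otherwise stays the same. So $d_n(A_0,A_1)-1$ evolves as the number of tables of a ${\rm CRP}(\beta,\beta)$ with $n-1$ customers. By \eqref{eq:ML}, $\alpha\,\ell(\cT)$ has mean $\Gamma(\beta)/\Gamma(2\beta)$ and finite moments of all orders.

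Finally, let $H(n)$ be the greatest height in $\cT$ of a vertex of $\fT(n)$, and define $H_i(n)$ likewise from $\cT_i$ and $\fT_i(n)$. Then $H(1)=\ell(\cT)$ and $H(n)\uparrow\hgt(\cT)$. The numbers $N_i(n+1)$ sum to $n+2$ and at least three are positive, so each is at most $n$. Hence
\[
H(n+1)\le\ell(\cT_0)+\sup_{i\ge0}\xi_i^\beta H_i(n).
\]
For $p>1/\beta$, \eqref{eq:sup} gives $\|H(n+1)\|_p\le\|\ell(\cT)\|_p+c_p\|H(n)\|_p$ with $c_p<1$. By induction and monotone convergence, $\|\hgt(\cT)\|_p\le\|\ell(\cT)\|_p/(1-c_p)<\infty$.
\end{proof}

\section{Uniqueness and attraction for general scaling factors}\label{sec:uniq}

\subsection{Second main result: one attractive fixpoint at each scale}

For $h\ge0$ and $p\ge1$, let $\cP_p^h$ be the set of laws of random marked trees $\cT$ with
\[
\bE[\hgt(\cT)^p]<\infty\qquad\text{and}\qquad\bE[\ell(\cT)]=h,
\]
and let $\cP_\infty^h=\bigcap_{p\ge1}\cP_p^h$. We write $W_p$ for the Wasserstein distance over $(\Tm,\dw)$.

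\begin{theorem}\label{thm:main}
Let $\xi$ be a random element of $\Xi$ with $\xi_0>0$, $\xi_1>0$ and $\xi_0+\xi_1<1$ a.s., and let $\beta\in(0,1)$ satisfy $\bE[\xi_0^\beta+\xi_1^\beta]=1$. For every $h\ge0$, the map $\Phi_\beta$ has exactly one fixpoint $\eta_h^*$ in $\cP_\infty^h$, and
\[
\Phi_\beta^n(\eta)\to\eta_h^*\quad\text{weakly as }n\to\infty,\qquad\text{for all }\eta\in\cP_\infty^h.
\]
More precisely, let $p\ge2$ and $p>1/\beta$. There are $C<\infty$ and $r<1$, depending only on $p$ and the law of $\xi$, such that
\begin{equation}\label{eq:rate}
W_p\big(\Phi_\beta^n(\eta),\eta_h^*\big)\le Cr^n\,W_p(\eta,\eta_h^*)\qquad\text{for all }\eta\in\cP_p^h,\ n\ge0.
\end{equation}
\end{theorem}

The first assertion is \cite[Theorem~4.2]{crw}. Together with Theorem \ref{thm:rde}, the theorem characterises the stable tree.

\begin{corollary}\label{cor:stable}
Let $\alpha\in(1,2]$, $\beta=1-1/\alpha$, and let $\xi$ be as in Theorem \ref{thm:rde}. For $h\ge0$ and $1/\beta<p\le\infty$, the law of $(h/h_\alpha)\cT_\alpha$ is the only fixpoint of $\Phi_\beta$ in $\cP_p^h$. It is the weak limit of $\Phi_\beta^n(\eta)$ for every $\eta\in\cP_p^h$.
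\end{corollary}

\begin{proof}
The variables $X_0,X_1,X_2$ are positive with law ${\rm Beta}(\beta,1)$, so $X_0+X_1<1$ and $\bE[X_0^\beta]=\bE[X_1^\beta]=1/2$. Also $1/\beta\ge2$, so Theorem \ref{thm:main} applies. Concatenation commutes with scaling. Hence, by Theorem \ref{thm:rde}, the law of $(h/h_\alpha)\cT_\alpha$ is a fixpoint in $\cP_\infty^h$, and it must be $\eta_h^*$.
\end{proof}

\begin{remark}
In \cite[Corollary~4.3]{crw}, the mean $h_\alpha$ is printed as $\alpha\Gamma(\beta)/\Gamma(2\beta)$. With the normalisation of Proposition \ref{prop:marchal}, which is also used there, the factor $\alpha$ belongs in the denominator, in agreement with \cite[Section~2.3]{crw}.
\end{remark}

For the proof of Theorem \ref{thm:main}, fix $h\ge0$ and $p\ge2$ with $p>1/\beta$. Then $c_p<1$. Since $0<\xi_0,\xi_1<1$ and $b_1=1$, we also have $b_q<1$ for all $q>1$.

\subsection{One step of the recursion for a pair of trees}

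Let $(\cT,\cT')$ be any coupling of two laws $\eta,\eta'\in\cP_p^h$. Take i.i.d.\ copies $(\cT_i,\cT'_i)$, $i\ge0$, of this pair, independent of $\xi$, and use the same scaling factors to form
\[
\widehat\cT=g_\beta(\xi,\cT_i,i\ge0),\qquad\widehat\cT'=g_\beta(\xi,\cT'_i,i\ge0).
\]
This is a coupling of $\Phi_\beta(\eta)$ and $\Phi_\beta(\eta')$. Put
\[
\Delta=\ell(\cT)-\ell(\cT'),\qquad D=\dw(\cT,\cT'),
\]
and define $\Delta_i,D_i$ and $\widehat\Delta,\widehat D$ in the same way from the other pairs.

\begin{lemma}\label{lem:step}
The map $\Phi_\beta$ sends $\cP_p^h$ into itself, and
\begin{align}
\|\widehat\Delta\|_2&=b_2\|\Delta\|_2,\label{eq:a}\\
\|\widehat\Delta\|_q&\le b_q\|\Delta\|_q+\|\Delta\|_{q/2},\qquad2\le q\le p,\label{eq:b}\\
\|\widehat D\|_p&\le c_p\|D\|_p+\|\Delta\|_p.\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
The sum $\sum_i(\xi_i^\beta\hgt(\cT_i))^p$ has finite mean. Its terms therefore tend to zero a.s., so that $\widehat\cT=\conc(\xi_i^\beta\cT_i,i\ge0)$. The height of this tree is at most $2\sup_i\xi_i^\beta\hgt(\cT_i)$, which is in $L^p$. Its spine length is $\xi_0^\beta\ell(\cT_0)+\xi_1^\beta\ell(\cT_1)$, which has mean $h$. This proves the first claim. The same applies to $\widehat\cT'$, and so
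\[
\widehat\Delta=\xi_0^\beta\Delta_0+\xi_1^\beta\Delta_1.
\]

The variables $\xi,\Delta_0,\Delta_1$ are independent and $\bE[\Delta_i]=h-h=0$. Squaring and taking expectations gives \eqref{eq:a}.

Since $s+t\le\max(s,t)+\sqrt{st}$ for $s,t\ge0$,
\[
|\widehat\Delta|\le\max_{i=0,1}\xi_i^\beta|\Delta_i|+\sqrt{|\Delta_0\Delta_1|}.
\]
By independence, the last term has $L^q$-norm $\|\Delta\|_{q/2}$. Now \eqref{eq:sup} gives \eqref{eq:b}.

Finally, Lemma \ref{lem:key} and \eqref{eq:scale} give $\widehat D\le\sup_i\xi_i^\beta D_i+|\Delta_0|$, and \eqref{eq:sup} gives \eqref{eq:c}.
\end{proof}

\subsection{Contraction and the proof of Theorem \ref{thm:main}}

The estimates of Lemma \ref{lem:step} form a triangular system with diagonal entries less than $1$. A suitably weighted sum of the norms therefore contracts.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose exponents $2=q_1<\cdots<q_k=p$, each at most twice the previous one. For a coupling $(\cT,\cT')$ of $\eta,\eta'\in\cP_p^h$, set
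\[
z_0=0,\qquad z_j=\|\Delta\|_{q_j}\quad(1\le j\le k),\qquad z_{k+1}=\|D\|_p,
\]
and let $\widehat z_j$ be the same quantities for $(\widehat\cT,\widehat\cT')$. Let $\lambda=\max(b_{q_1},\ldots,b_{q_k},c_p)<1$. Since $L^q$-norms increase with $q$, Lemma \ref{lem:step} gives
\[
\widehat z_j\le\lambda z_j+z_{j-1},\qquad1\le j\le k+1.
\]
Put $\varepsilon=(1-\lambda)/2$ and $r=\lambda+\varepsilon<1$. Then $S=\sum_{j=1}^{k+1}\varepsilon^jz_j$ and its counterpart $\widehat S$ satisfy
\[
\widehat S\le rS\qquad\text{and}\qquad\varepsilon^{k+1}\|D\|_p\le S\le\|D\|_p.
\]
The last inequality holds because $\varepsilon\le1/2$ and, by \eqref{eq:lip}, $|\Delta|\le D$. Repeat the step $(\cT,\cT')\mapsto(\widehat\cT,\widehat\cT')$ $n$ times, and take the infimum over initial couplings. With $C=\varepsilon^{-k-1}$, we obtain
\begin{equation}\label{eq:contract}
W_p\big(\Phi_\beta^n(\eta),\Phi_\beta^n(\eta')\big)\le Cr^n\,W_p(\eta,\eta'),\qquad\eta,\eta'\in\cP_p^h.
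\end{equation}

By \eqref{eq:lip}, the Wasserstein space of order $p$ consists of the laws with finite $p$-th height moment, and the mean spine length is a continuous function on it. So $\cP_p^h$ is closed in this space, hence complete. It is non-empty, as it contains the point mass at the interval $[0,h]$ with root $0$ and mark $h$.

By \eqref{eq:contract}, some power $\Phi_\beta^m$ is a strict contraction of $\cP_p^h$. By Banach's theorem it has a unique fixpoint $\eta_h^*$. Since $\Phi_\beta(\eta_h^*)$ is also fixed by $\Phi_\beta^m$, it equals $\eta_h^*$. Thus $\eta_h^*$ is the unique fixpoint of $\Phi_\beta$ in $\cP_p^h$. Taking $\eta'=\eta_h^*$ in \eqref{eq:contract} gives \eqref{eq:rate}, and hence weak convergence.

The sets $\cP_p^h$ decrease as $p$ increases, so by uniqueness $\eta_h^*$ does not depend on $p$. It therefore belongs to $\cP_\infty^h$, which completes the proof.
\end{proof}

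\end{document}
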